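\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
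\newcommand{\cW}{\mathcal W}
\newcommand{\dimM}{\dim_{\mathrm M}}

\begin{document}
\title{Distribution of integers with digit restrictions via renewal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a $g$-additive function to be uniformly distributed in residue classes along the integers whose digits are read in a transitive sofic shift of positive entropy. The criterion holds more generally for every subshift with a synchronizing word that cannot be forbidden without lowering the entropy. This removes the regularity, mixing and periodicity hypotheses from a theorem of Saavedra-Araya. We also obtain an explicit criterion for integers with missing digits that is valid for all moduli, and equidistribution to moduli as large as $\exp(c\log N/\log\log N)$.

We then settle Saavedra-Araya's conjecture on intersections of multiplicatively invariant sets with arithmetic progressions. For an entropy minimal subshift, every such intersection is finite or has full dimension. The converse is false, and the property in question is not even invariant under conjugacy.
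\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the distribution in residue classes of integers whose digits obey a prescribed set of rules. Fix an integer $g\ge2$ and write $\N_0=\{0,1,2,\dots\}$. A word $w=w_0\cdots w_{n-1}$ on the digits $\{0,\dots,g-1\}$ has length $|w|=n$ and represents the integer $(w)_g:=\sum_jw_jg^j$. The rules are encoded by a \emph{subshift}, that is, a non-empty closed set $\Sigma\subseteq\{0,\dots,g-1\}^{\N_0}$ which the left shift $\sigma$ maps into itself. If $\cL=\cL(\Sigma)$ is the set of words occurring in $\Sigma$, the empty word included, we put
\[A_\Sigma:=\{(w)_g:\ w\in\cL\}.\]
These are the \emph{$\times g$-invariant} sets of Glasscock, Moreira and Richter \cite[Proposition 3.10]{GMR}. The basic example is $\Sigma=\cD^{\N_0}$ for a set of digits $\cD$. It gives the \emph{missing digits set} $\mathcal C_{g,\cD}:=A_\Sigma$.

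Let $G$ be a finite abelian group. A function $f:\N_0\to G$ is \emph{$g$-additive} if $f((w)_g)=\sum_jf(w_jg^j)$ for every word $w$. We write $f_t(w):=f(g^t(w)_g)$ for the contribution of $w$ when it is placed at position $t$. We call $f$ \emph{eventually periodic} if there are $\ell\ge0$ and $p\ge1$ with $f_{t+p}=f_t$ for all $t\ge\ell$. An example is $f(n)=(n\bmod a,\ S_g(n)\bmod a')$, where $S_g$ is the sum of digits. We say that $f$ is \emph{uniformly distributed along $A$} if
\begin{equation}\label{eq:ud}
\frac{|\{n\in A\cap[0,N):\ f(n)=b\}|}{|A\cap[0,N)|}\longrightarrow\frac1{|G|}\qquad\text{for every }b\in G .
\end{equation}

\subsection{History and context}
Gelfond \cite{Gel} proved that $(n\bmod a,\ S_g(n)\bmod a')$ is uniformly distributed along $\N_0$ when $\gcd(g-1,a')=1$. Delange \cite{Del} described the mean values of bounded $g$-multiplicative functions. For missing digits sets, Erd\H os, Mauduit and S\'ark\"ozy \cite{EMS} obtained equidistribution modulo $a$ for $a\le\exp(c\sqrt{\log N})$, assuming $\gcd(a,g(g-1))=1$, $0\in\cD$ and $\gcd\cD=1$. Konyagin \cite{Kon} and Col \cite{Col} studied larger moduli, and Aloui \cite{Alo} included the sum of digits. Recently Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFLMR} gave sufficient conditions, and separately some necessary ones, for joint equidistribution when $0\in\cD$. For sets recognized by finite automata, the distribution of $n\alpha$ modulo $1$ was studied by Mauduit \cite{Mau}.

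The work closest to ours is that of Saavedra-Araya \cite{SA}. He calls a transitive sofic shift \emph{regular} if, for some $k\ge2$, each vertex of its Fischer cover has $k$ incoming and $k$ outgoing edges. To such a shift and an eventually periodic $f$ he attaches finitely many Markov chains. The \emph{Markov condition} asks that all of them be irreducible and aperiodic. His main theorem is the following.

\begin{theorem}[{\cite[Theorem 4.8]{SA}}]\label{thm:SA}
If $\Sigma$ is mixing, sofic and regular, $f$ is eventually periodic, and the Markov condition holds, then $f$ is uniformly distributed along $A_\Sigma$.
\end{theorem}

A regular shift has entropy $\log k$, so the theorem does not cover even the integers with no two adjacent $1$'s in binary. Moreover, the Markov condition is not necessary. For missing digits sets, \cite{SA} gives exact criteria under the assumption $\gcd(a,g)=1$.

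In a different direction, say that $A$ has the \emph{dichotomy property} if for every infinite arithmetic progression $P$ the mass dimension $\dimM(A\cap P)$ exists and equals $0$ or $\dimM(A)$. Question 5.6 of \cite{GMR} asks whether all $\times g$-invariant sets have this property. It is shown in \cite{SA} that they do not, but that $A_\Sigma$ does when $\Sigma$ is a transitive sofic shift or an $S$-gap shift. A subshift is \emph{entropy minimal} if all its proper subshifts have smaller entropy.

\begin{conjecture}[\cite{SA}]
A $\times g$-invariant set has the dichotomy property if and only if it equals $A_\Sigma$ for some entropy minimal subshift $\Sigma\subseteq\{0,\dots,g-1\}^{\N_0}$.
\end{conjecture}

\subsection{Overview of main results}
We write $h$ for entropy, with the convention $h(\emptyset)=0$.

\begin{definition}
A non-empty word $s\in\cL$ is \emph{synchronizing} if $xsy\in\cL$ whenever $xs,sy\in\cL$. A \emph{loop} at $s$ is a word $u$ such that $su$ belongs to $\cL$ and ends with $s$. A synchronizing word $s$ is a \emph{marker} if the points of $\Sigma$ in which $s$ does not occur form a set of entropy less than $h(\Sigma)$. The \emph{period} of a marker is the greatest common divisor of the lengths of its loops.
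\end{definition}

Among subshifts of positive entropy, all transitive sofic shifts, all shifts with specification and all $S$-gap shifts have a marker (see Section~\ref{sec:symb}).

Fix a marker $s$ of period $d$, and let $i\in\Z_d:=\Z/d\Z$. Let $H_i\le G$ be generated by the elements $\gamma$ for which there are loops $u,v$ of equal length with
\[f_t(u)-f_t(v)=\gamma\quad\text{for infinitely many }t\equiv i\pmod d.\]
Lemma~\ref{lem:drift} provides an integer $t_1$ and functions $\kappa_i$ with values in $G/H_i$ such that
\begin{equation}\label{eq:drift}
f_t(u)+H_i=\kappa_i(t+|u|)-\kappa_i(t)\qquad\text{for all loops $u$ and all }t\ge t_1,\ t\equiv i\ (\mathrm{mod}\ d).
\end{equation}
Any such choice may be used. Consider the words of $\cL$ that end with $s$, have length at least $t_1$, and have no proper prefix with these two properties. Let $\cE^{(i)}$ consist of those whose length is $i$ modulo $d$. The effect of the least significant digits is recorded by
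\begin{equation}\label{eq:eta}
\eta_i(b):=\sum_{\substack{x\in\cE^{(i)}\\ (f_0(x)+H_i)-\kappa_i(|x|)=b}}e^{-h(\Sigma)|x|},\qquad b\in G/H_i .
\end{equation}

\begin{theoremL}\label{thmA}
Let $\Sigma$ be a subshift with a marker of period $d$, and let $f:\N_0\to G$ be any $g$-additive function. Then $f$ is uniformly distributed along $A_\Sigma$ if and only if $\eta_i$ is constant on $G/H_i$ for every $i\in\Z_d$. In particular, it suffices that $H_i=G$ for every $i$.

If $f$ is uniformly distributed along $A_\Sigma$ and eventually periodic, then the error in \eqref{eq:ud} is $O(N^{-c})$ for some $c>0$.
\end{theoremL}

The Markov condition implies $H_i=G$ (Remark~\ref{rem:markov}). Thus Theorem~\ref{thmA} contains Theorem~\ref{thm:SA}, and adds a power saving to it. For missing digits the criterion takes an explicit form, with no coprimality assumption.

\begin{theoremL}\label{thmB}
Let $|\cD|\ge2$, let $\delta$ be the greatest common divisor of the differences of elements of $\cD$, and let $a,a'\in\N$. Then $(n\bmod a,\ S_g(n)\bmod a')$ is uniformly distributed along $\mathcal C_{g,\cD}$ if and only if the following three conditions hold:
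\begin{enumerate}[\rm(i)]
\item $\gcd(aa',\delta)=1$;
\item $\gcd(a,a',g-1)=1$;
\item all residue classes modulo $\gcd(a,g)$ contain equally many elements of $\cD$.
\end{enumerate}
\end{theoremL}

When $\gcd(a,g)=\gcd(a,a')=1$ only (i) remains, and we recover \cite[Theorem A]{SA}. When all digits are allowed only (ii) remains, which makes \cite[Theorem B]{SA} explicit.

Our estimates are uniform enough to let the modulus grow. Let $\Delta\ge1$ be the greatest common divisor of the numbers $(u)_g-(v)_g$, taken over all pairs of loops of equal length.

\begin{theoremL}\label{thmC}
Let $\Sigma$ have a marker. There is $c>0$ such that
\[|\{n\in A_\Sigma\cap[0,N):\ n\equiv b\ (\mathrm{mod}\ a)\}|=\frac{|A_\Sigma\cap[0,N)|}{a}\Big(1+O\big(e^{-c\log N/\log a}\big)\Big),\]
uniformly for $N\ge16$, $b\in\Z$ and $2\le a\le\exp(c\log N/\log\log N)$ with $\gcd(a,g\Delta)=1$.
\end{theoremL}

In general this range is optimal up to the value of $c$ (Remark~\ref{rem:range}). We claim no novelty for the missing digits case of Theorem~\ref{thmC}, for which see \cite{Kon,Col}. What is new is that the digits may depend on one another.

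Neither half of the definition of a marker can simply be dropped. Proposition~\ref{prop:sharp} shows that the natural form of the condition $H_i=G$ does not imply uniform distribution for mixing shifts with a synchronizing word, nor for entropy minimal shifts. We give no criterion for subshifts without a marker. For dimension, however, entropy minimality is enough.

\begin{theoremL}\label{thmD}
Let $\Sigma$ be entropy minimal and let $f$ be $g$-additive and eventually periodic. For each $b\in G$, the set $\{n\in A_\Sigma:f(n)=b\}$ is finite or has mass dimension $\dimM(A_\Sigma)$. In particular, $A_\Sigma$ has the dichotomy property.
\end{theoremL}

This proves one implication of the conjecture. The other is false, and no other dynamical property can take the place of entropy minimality.

\begin{theoremL}\label{thmE}
\begin{enumerate}[\rm(1)]
\item For every $g\ge7$ there is a mixing subshift $Y$ of positive entropy such that $A_Y$ has the dichotomy property, but $A_Y\neq A_\Sigma$ for every entropy minimal $\Sigma\subseteq\{0,\dots,g-1\}^{\N_0}$.
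\item Let $\Sigma$ be transitive, of positive entropy, with a synchronizing word $s$. Put $h_s:=\limsup_n\frac1n\log|\{\text{loops at $s$ of length }n\}|$. Then $A_{\Sigma'}$ has the dichotomy property for every subshift $\Sigma'$ conjugate to $\Sigma$, in every base, if and only if $h_s=h(\Sigma)$.
\item In every sufficiently large base $g\equiv1\pmod5$ there are two conjugate mixing subshifts, exactly one of which gives a set with the dichotomy property.
\end{enumerate}
\end{theoremL}

The quantity $h_s$ is known as the synchronized entropy; see \cite{Tho}.

\subsection{Outline of the proof}
We cut each word after every occurrence of the marker. This is a standard device for synchronized systems \cite{BH,Tho}. Giving a loop $u$ the weight $e^{-h(\Sigma)|u|}$ produces a renewal process with exponential tails. It replaces the Markov chains of \cite{SA} and requires no regularity. For a character $\chi$ of $G$, the mean of $\chi\circ f$ along $A_\Sigma$ tends to zero exactly when a single sequence $Z(t)$ does (Lemma~\ref{lem:transfer}).

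The sequence $Z$ satisfies a renewal equation whose coefficients depend on $t$, so there is no fixed transition matrix to study. Instead we compare $|Z|$ with a positive solution and find a monotone quantity. This shows that each position at which two loops can be distinguished contributes to the decay (Proposition~\ref{prop:decay}), and deals with the characters that are non-trivial on $H_i$. For the others, the renewal theorem gives an asymptotic formula for $Z$ in terms of $\eta_i$. The resulting alternative, a divergent series or a vanishing factor, has the same shape as in Delange's theorem \cite{Del}.

Theorem~\ref{thmD} is independent of this. It combines recurrence in a finite extension of $\Sigma$ with the Shannon--McMillan--Breiman theorem.

\section{Preliminaries}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. For a set of words $\mathcal X$, we denote by $\mathcal X_n$ its words of length $n$ and by $\mathcal X^*$ the set of finite concatenations of its words. We put $\mathcal X(z):=\sum_{w\in\mathcal X}z^{|w|}$. A \emph{factor} of a word is a block of consecutive letters.

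\subsection{Renewal sequences}
\begin{theorem}[Kendall \cite{Ken}]\label{thm:renewal}
Let $(p_k)_{k\ge1}$ be a probability distribution with $\sum_kp_k\tau^k<\infty$ for some $\tau>1$, and let $d=\gcd\{k:p_k>0\}$. Define $U_k$ by $\sum_kU_kz^k=(1-\sum_kp_kz^k)^{-1}$. Then $0\le U_k\le1$, and there is $\rho<1$ such that
\[U_k=\frac d{\sum_jjp_j}+O(\rho^k)\qquad\text{for }d\mid k.\]
\end{theorem}

\subsection{Background from symbolic dynamics}\label{sec:symb}
The entropy of $\Sigma$ is $h(\Sigma)=\lim_n\frac1n\log|\cL_n|=\inf_n\frac1n\log|\cL_n|$. The subshift is \emph{transitive} if for all $u,v\in\cL$ there is $w$ with $uwv\in\cL$. It is \emph{mixing} if $w$ can be taken of any sufficiently large length. It is \emph{sofic} if it consists of the label sequences of the paths in a finite labelled graph.

A transitive sofic shift has a synchronizing word and is entropy minimal \cite[Section 3.3 and Corollary 4.4.9]{LM}. The same is true of shifts with specification \cite{Ber,Bow}. In an entropy minimal shift of positive entropy, every synchronizing word is a marker. In an $S$-gap shift of positive entropy, the word $1$ is a marker.

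Every subshift carries an ergodic measure $\mu$ with $h(\mu)=h(\Sigma)$, and no invariant measure has larger entropy \cite[Chapter 8]{Wal}. The support of $\mu$ is then a subshift of entropy $h(\Sigma)$. Hence, if $\Sigma$ is entropy minimal, $\mu[w]>0$ for every $w\in\cL$, where $[w]$ is the set of points beginning with $w$. The Shannon--McMillan--Breiman theorem states that $-\frac1n\log\mu[x_0\cdots x_{n-1}]\to h(\mu)$ for $\mu$-almost every $x$, whenever $\mu$ is ergodic.

\subsection{Mass dimension}
The lower and upper mass dimensions of $A\subseteq\N_0$ are the lower and upper limits of $\log|A\cap[0,N)|/\log N$. They are $0$ for the empty set, and we write $\dimM(A)$ when they agree. By \cite[Proposition 3.10]{GMR},
\begin{equation}\label{eq:dim}
\dimM(A_\Sigma)=h(\Sigma)/\log g .
\end{equation}
Since $\cL$ is closed under taking prefixes, a word whose last digit is non-zero represents an element of $A_\Sigma$ if and only if it belongs to $\cL$.

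\section{Construction of the renewal structure}\label{sec:construction}
In this section and the next, $\Sigma$ has a marker $s$ of period $d$, and $\lambda:=e^{h(\Sigma)}>1$. Implied constants may depend on $g$, $\Sigma$ and $s$.

\subsection{Factorization of words}
Let $\cW$ be the set of words of $\cL$ ending with $s$, and let $\Gamma$ be the set of loops. Define
\begin{align*}
\cB&:=\{w\in\cL:\ s\text{ does not occur in }w\},\\
\cP&:=\{p\in\cW:\ s\text{ occurs exactly once in }p\},\\
\cR&:=\{r\in\Gamma:\ s\text{ occurs exactly twice in }sr\},\\
\cQ&:=\{q:\ sq\in\cL\text{ and $s$ occurs exactly once in }sq\}.
\end{align*}

\begin{lemma}\label{lem:factor}
\begin{enumerate}[\rm(i)]
\item We have $\Gamma=\cR^*$, $\cW=\cP\cR^*$ and $\cL\setminus\cB=\cP\cR^*\cQ$, and in each case the factorization is unique.
\item There is $\lambda_0\in(1,\lambda)$ such that $|\cB_n|,|\cP_n|,|\cR_n|,|\cQ_n|\ll\lambda_0^n$.
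\item $\cR(1/\lambda)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cutting after each occurrence of $s$ gives a factorization. Conversely, let $x\in\cW$. Then $xy\in\cL$ if and only if $sy\in\cL$, and the occurrences of $s$ that end inside $y$ are the same in $xy$ and in $sy$. So any choice of factors gives a word of $\cL$ that is cut exactly between those factors.

(ii) Let $\Sigma_s$ be the set of points avoiding $s$, and fix $m$. By compactness there is $M$ such that the first $m$ letters of any word of $\cB_{m+M}$ form a word of $\Sigma_s$. Splitting a word of $\cB_n$ into blocks of length $m$, we get
\[|\cB_n|\le g^{m+M}\max\{1,|\cL_m(\Sigma_s)|\}^{n/m}.\]
Since $h(\Sigma_s)<\log\lambda$, a large $m$ gives the bound for $\cB$. We have $\cQ\subseteq\cB$, and deleting the last letter of a word in $\cP$ or $\cR$ leaves a word of $\cB$.

(iii) By (i), $\cL(z)=\cB(z)+\cP(z)\cQ(z)\sum_{m\ge0}\cR(z)^m$ for $z>0$. The series $\cB,\cP,\cQ,\cR$ converge for $z<1/\lambda_0$, and $\cP,\cQ$ are non-empty. So for $0<z<1/\lambda_0$, the series $\cL(z)$ converges exactly when $\cR(z)<1$. Its radius of convergence is $1/\lambda$, and the claim follows by continuity.
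\end{proof}

Put $\theta:=\lambda_0/\lambda<1$. Theorem~\ref{thm:renewal} applies to $p_k=\lambda^{-k}|\cR_k|$. It gives $U_\infty>0$ and $\rho<1$ such that
\begin{equation}\label{eq:U}
U_k:=\lambda^{-k}|\Gamma_k|=U_\infty+O(\rho^k)\qquad(d\mid k).
\end{equation}
In particular, every large multiple of $d$ is the length of at least two loops. From Lemma~\ref{lem:factor} we also get $|\cW_n|\le|\cL_n|\ll\lambda^n$. Distinct words of the same length represent distinct integers, and $|\cL_m|\ge\lambda^m$. Hence
\begin{equation}\label{eq:size}
|A_\Sigma\cap[0,N)|\asymp\lambda^m\qquad(g^m\le N<g^{m+1}).
\end{equation}

\subsection{From words to integers}
Let $\varphi:\N_0\to\mathbb C$ have modulus one and be \emph{$g$-multiplicative}, meaning that $\varphi((w)_g)=\prod_j\varphi(w_jg^j)$. Write $\varphi_t(w):=\varphi(g^t(w)_g)$, and define
\[M_\varphi(N):=\frac1{|A_\Sigma\cap[0,N)|}\sum_{n\in A_\Sigma\cap[0,N)}\varphi(n),\qquad Z_\varphi(t):=\lambda^{-t}\sum_{x\in\cW_t}\varphi_0(x).\]
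We set $Z_\varphi(t)=0$ for $t<0$. Note that $Z_\varphi(t)\ll1$.

\begin{lemma}\label{lem:transfer}
Uniformly in $\varphi$ and in $g^m\le N<g^{m+1}$,
\begin{equation}\label{eq:transfer}
|M_\varphi(N)|\ll\theta^m+\sum_{t=0}^m\theta^{m-t}|Z_\varphi(t)| .
\end{equation}
Moreover, $M_\varphi(N)\to0$ if and only if $Z_\varphi(t)\to0$.
\end{lemma}
\begin{proof}
For a word $y$ ending with a non-zero digit, let $I(k,y):=\{(wy)_g:|w|=k\}$. This is an interval of integers. Classify the integers of $[1,g^m)$ by their length and leading digit. Classify those of $[g^m,N)$ by the highest position at which they differ from $N$, and by their digit there. This partitions $[1,N)$ into intervals $I(k,y)$ with $k\le m$, each $k$ occurring at most $2g$ times.

The elements of $A_\Sigma\cap I(k,y)$ correspond to the words $w\in\cL_k$ with $wy\in\cL$. Either $w\in\cB$, or $w=xq$ with $x\in\cW_t$ and $q\in\cQ_{k-t}$. In the second case, $wy\in\cL$ if and only if $sqy\in\cL$, a condition that does not involve $x$. Therefore
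\[\Big|\sum_{n\in A_\Sigma\cap I(k,y)}\varphi(n)\Big|\le|\cB_k|+\sum_{t\le k}|\cQ_{k-t}|\,\lambda^t|Z_\varphi(t)|\ll\lambda_0^k+\sum_{t\le k}\lambda_0^{k-t}\lambda^t|Z_\varphi(t)| .\]
Summing over $k$ and using \eqref{eq:size} gives \eqref{eq:transfer}. In particular, $Z_\varphi\to0$ implies $M_\varphi\to0$.

For the converse, note that some loop contains a non-zero digit. So we may fix a word $y$ ending with a non-zero digit such that $sy\in\cL$. For $t\ge|s|$,
\[\sum_{n\in A_\Sigma\cap I(t-|s|,sy)}\varphi(n)=\varphi_t(y)\,\lambda^tZ_\varphi(t).\]
The left side is a difference of two sums over $A_\Sigma\cap[0,N)$ with $N\asymp g^t$. If $M_\varphi\to0$, it is $o(\lambda^t)$ by \eqref{eq:size}.
\end{proof}

\section{From renewal equations to uniform distribution}

The next proposition is the main estimate of the paper. It assumes no periodicity of $\varphi$.

\begin{proposition}\label{prop:decay}
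Let $u\ne v$ be loops of equal length. There are $C,c>0$ such that, for every $g$-multiplicative $\varphi$ of modulus one and every $t\ge0$,
\[|Z_\varphi(t)|\le C\exp\Big(-c\sum_{\substack{0\le j\le t\\ j\equiv t\ (\mathrm{mod}\ d)}}|\varphi_j(u)-\varphi_j(v)|^2\Big).\]
\end{proposition}
\begin{proof}
Write $Z=Z_\varphi$ and $n_0=|u|$. Put $\varepsilon_j=|\varphi_j(u)-\varphi_j(v)|^2\in[0,4]$, with $\varepsilon_j=0$ for $j<0$. No constant below depends on $\varphi$.

\emph{Step 1: a step distribution with geometric tails.}
Fix $\tau\in(1,1/\theta)$ and put $\xi:=1/\cR(\tau/\lambda)\in(0,1)$. For $w$ in $\Gamma$ or in $\cW$, let $m(w)$ be the number of factors from $\cR$ in its factorization. Theorem~\ref{thm:renewal}, applied to $p_k=\xi(\tau/\lambda)^k|\cR_k|$, shows that
\[\widetilde U_k:=(\tau/\lambda)^k\sum_{w\in\Gamma_k}\xi^{m(w)}\]
is at most $1$ and has a positive limit along the multiples of $d$. For a non-empty loop $w$ and for $k\ge1$, put
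\[\omega(w):=(1-\xi)\xi^{m(w)-1}\lambda^{-|w|},\qquad\pi_k:=\sum_{w\in\Gamma_k}\omega(w)=\frac{1-\xi}\xi\,\tau^{-k}\widetilde U_k .\]
The sequence $(\pi_k)$ is supported on the multiples of $d$, and $\sum_k\pi_k=1$ because $\cR(1/\lambda)=1$. There is a positive multiple $k_0$ of $d$ such that
\begin{equation}\label{eq:tails}
\pi_k\ll\tau^{-k}\quad(k\ge1),\qquad\pi_k\gg\tau^{-k}\quad(k\ge k_0,\ d\mid k).
\end{equation}

\emph{Step 2: the renewal inequality.}
Give each $x\in\cW_t$ the weight $1=\xi^{m(x)}+\sum_{j=1}^{m(x)}(1-\xi)\xi^{j-1}$. In the $j$-th term, split off the loop $w$ formed by the last $j$ factors of $x$. This gives
\[Z(t)=\lambda^{-t}\sum_{x\in\cW_t}\xi^{m(x)}\varphi_0(x)+\sum_{w\in\Gamma,\ 1\le|w|\le t}\omega(w)\,\varphi_{t-|w|}(w)\,Z(t-|w|).\]
The first term has modulus at most
\[\sum_{p\in\cP,\ |p|\le t}\lambda^{-|p|}\tau^{-(t-|p|)}\widetilde U_{t-|p|}\le C_1\tau^{-t},\qquad C_1:=\cP(\tau/\lambda)<\infty.\]
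For complex numbers $z,z'$ of modulus one, $|z+z'|\le2-|z-z'|^2/4$. Apply this to the terms $w=u$ and $w=v$, with $c_1:=\frac14\min\{\omega(u),\omega(v)\}$. We obtain
\[|Z(t)|\le C_1\tau^{-t}+\sum_{k\ge1}\pi_k|Z(t-k)|-c_1\varepsilon_{t-n_0}|Z(t-n_0)|.\]
Define $V(t)=0$ for $t<0$, and for $t\ge0$ put
\begin{equation}\label{eq:V}
V(t):=C_1\tau^{-t}+\sum_{k\ge1}\pi_kV(t-k)-c_1\varepsilon_{t-n_0}V(t-n_0).
\end{equation}
Since $c_1\varepsilon_j\le\pi_{n_0}/2$, all coefficients in this recursion are non-negative. By induction $|Z(t)|\le V(t)$, and
\begin{equation}\label{eq:Vlow}
V(t)\ge C_1\tau^{-t}+\tfrac12\sum_{k\ge1}\pi_kV(t-k)\qquad(t\ge0).
\end{equation}

\emph{Step 3: a monotone quantity.}
Let $T_k:=\sum_{j>k}\pi_j$, so that $T_0=1$ and $T_k\ll\tau^{-k}$. For $t\ge-d$ define
\[J(t):=\sum_{k\ge0,\ d\mid k}T_kV(t-k)+C_1\sum_{k\ge1}\tau^{-t-dk}.\]
Then $V(t)\le J(t)$, and $J(t)\ll1$ for $-d\le t<0$. We have $T_{k-d}-T_k=\pi_k$ for positive multiples $k$ of $d$. So \eqref{eq:V} gives
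\begin{equation}\label{eq:J}
J(t)-J(t-d)=-c_1\varepsilon_{t-n_0}V(t-n_0)\le0\qquad(t\ge0).
\end{equation}
On the other hand, \eqref{eq:tails} and \eqref{eq:Vlow} show that for $t\ge k_0$,
\[J(t-k_0)\ll\tau^{-t}+\sum_{k\ge k_0}\pi_kV(t-k)\ll V(t).\]
Hence $V(t-n_0)\gg J(t-n_0-k_0)\ge J(t-d)$ for $t\ge n_0+k_0$. Inserting this in \eqref{eq:J}, we find $c>0$ with
\[J(t)\le e^{-c\,\varepsilon_{t-n_0}}J(t-d)\qquad(t\ge n_0+k_0).\]
Iterating gives the required bound with the sum restricted to $k_0\le j\le t-n_0$. The omitted terms are bounded in number and in size.
\end{proof}

We now justify \eqref{eq:drift}. There are infinitely many pairs of loops, so the point is to find one threshold that serves for all of them.

\begin{lemma}\label{lem:drift}
For every $g$-additive $f:\N_0\to G$ there exist $t_1$ and $\kappa_i$ satisfying \eqref{eq:drift}.
\end{lemma}
\begin{proof}
Fix $i$. Let $E$ be the free $\Z[X]$-module with basis $\mathbf e_0,\dots,\mathbf e_{g-1}$, and attach to a word $w$ the element $\langle w\rangle:=\sum_jX^j\mathbf e_{w_j}$. Let $F_t:E\to G$ be the additive map with $F_t(X^j\mathbf e_k)=f(kg^{t+j})$. Then $F_t(\langle w\rangle)=f_t(w)$, and $F_t(X^dy)=F_{t+d}(y)$ for $y\in E$.

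The module $E$ is finitely generated over the Noetherian ring $\Z[X^d]$. Consider its $\Z[X^d]$-submodule generated by the differences $\langle u\rangle-\langle v\rangle$, for loops $u,v$ of equal length. It is generated by finitely many of these differences, coming from pairs $(u_\nu,v_\nu)$. Since $G$ is finite, there is $t_0\equiv i$ such that $f_t(u_\nu)-f_t(v_\nu)\in H_i$ for all $\nu$ and all $t\ge t_0$ with $t\equiv i\pmod d$. Every difference $\langle u\rangle-\langle v\rangle$ is an integer combination of the elements $X^{dj}(\langle u_\nu\rangle-\langle v_\nu\rangle)$. Thus, for these $t$, the class $f_t(u)+H_i$ of a loop $u$ depends only on $t$ and $|u|$.

By \eqref{eq:U}, for all large $t\equiv i$ there is a loop $w$ of length $t-t_0$. Put $\kappa_i(t):=f_{t_0}(w)+H_i$. For any loop $u$, the word $wu$ is a loop and $f_{t_0}(wu)=f_{t_0}(w)+f_t(u)$. This is \eqref{eq:drift}. Finally take $t_1$ large enough for all $i$.
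\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By orthogonality of characters and Lemma~\ref{lem:transfer}, $f$ is uniformly distributed along $A_\Sigma$ if and only if $Z_{\chi\circ f}(t)\to0$ for every non-trivial character $\chi$ of $G$. Fix $\chi$ and $i\in\Z_d$, write $Z=Z_{\chi\circ f}$, and let $t\to\infty$ with $t\equiv i\pmod d$.

\emph{Case 1: $\chi$ is non-trivial on $H_i$.} There are loops $u,v$ of equal length and $\gamma\in G$ with $\chi(\gamma)\ne1$, such that $f_j(u)-f_j(v)=\gamma$ for infinitely many $j\equiv i$. Proposition~\ref{prop:decay} gives $Z(t)\to0$. If $f$ is eventually periodic, these $j$ contain an infinite arithmetic progression, and the decay is exponential.

\emph{Case 2: $\chi$ is trivial on $H_i$.} We regard $\chi$ as a character of $G/H_i$. For $x\in\cW$ with $|x|\ge t_1$ and $|x|\equiv i$, put $\Phi(x):=(f_0(x)+H_i)-\kappa_i(|x|)$. By \eqref{eq:drift}, appending a loop to $x$ does not change $\Phi(x)$. For $t\ge t_1$, each word of $\cW_t$ is uniquely of the form $xw$ with $x\in\cE^{(i)}$ and $w\in\Gamma$. Hence
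\[Z(t)=\chi(\kappa_i(t))\sum_{x\in\cE^{(i)},\ |x|\le t}\lambda^{-|x|}\chi(\Phi(x))\,U_{t-|x|}.\]
A word of $\cE^{(i)}$ either lies in $\cP$, or is a word of length less than $t_1$ followed by a word of $\cR$. So $|\cE^{(i)}_n|\ll\lambda_0^n$, and in particular the series \eqref{eq:eta} converges. By \eqref{eq:U} there is $\rho_1<1$ such that
\begin{equation}\label{eq:case2}
|Z(t)|=U_\infty\Big|\sum_{b\in G/H_i}\eta_i(b)\chi(b)\Big|+O(\rho_1^t).
\end{equation}

The two cases show that $f$ is uniformly distributed if and only if, for each $i$, the sum in \eqref{eq:case2} vanishes for all non-trivial characters of $G/H_i$. This says that $\eta_i$ is constant. If this holds and $f$ is eventually periodic, then $Z(t)$ decays exponentially in both cases, and \eqref{eq:transfer} gives the power saving.
\end{proof}

\begin{remark}\label{rem:markov}
Suppose that the hypotheses of Theorem~\ref{thm:SA} hold, and let $s$ be a synchronizing word. The chain of \cite{SA} that starts at a large position $t$ has a primitive transition matrix. By \cite[Section 3]{SA}, this gives words $w^b$ $(b\in G)$ of a common length such that $f_t(w^b)=b$ and $sw^b$ has the same follower set as $s$. If $z$ is a loop ending with $s$, then the words $w^bz$ are loops and $f_t(w^bz)-f_t(w^0z)=b$. By periodicity, $H_i=G$ for all $i$.
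\end{remark}

\section{Applications to multiplicatively invariant sets}

\subsection{Integers with missing digits}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Any digit $s\in\cD$ is a marker of $\cD^{\N_0}$, and $\cW_t=\cD^{t-1}s$. The non-trivial characters give the functions $\varphi(n)=e(\alpha n+\beta S_g(n))$, where $\alpha\in\frac1a\Z$ and $\beta\in\frac1{a'}\Z$ are not both integers. For these,
\[|Z_\varphi(t)|=\frac1{|\cD|}\prod_{k=0}^{t-2}|m_k|,\qquad m_k:=\frac1{|\cD|}\sum_{w\in\cD}e\big(w(g^k\alpha+\beta)\big).\]
The sequence $m_k$ takes finitely many values, and $|m_k|=1$ exactly when $\delta(g^k\alpha+\beta)\in\Z$. By Lemma~\ref{lem:transfer}, uniform distribution fails if and only if some such pair $(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:bad}
\delta(g^k\alpha+\beta)\in\Z\ \text{ for all large }k,\qquad m_k\ne0\ \text{ for all }k\ge0 .
\end{equation}

Suppose that one of (i)--(iii) fails. If a prime $p$ divides $\gcd(aa',\delta)$, then $(1/p,0)$ or $(0,1/p)$ is an admissible pair satisfying \eqref{eq:bad}. If $p$ divides $\gcd(a,a',g-1)$, take $(1/p,-1/p)$. If (iii) fails, there is a non-integer $\alpha\in\frac1{\gcd(a,g)}\Z$ with $\sum_{w\in\cD}e(w\alpha)\neq0$. Then $(\alpha,0)$ has $m_0\ne0$ and $m_k=1$ for $k\ge1$.

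Conversely, assume (i)--(iii) and the first half of \eqref{eq:bad}. By (i), $g^k\alpha+\beta\in\Z$ for all large $k$. Multiplying by $a$ gives $a\beta\in\Z$, and comparing $k$ with $k+1$ gives $(g-1)\beta\in\Z$. Since also $a'\beta\in\Z$, condition (ii) forces $\beta\in\Z$. Thus $\alpha\notin\Z$, and there is a largest $k\ge0$ with $g^k\alpha\notin\Z$. The denominator of $g^k\alpha$ divides both $a$ and $g$, so $m_k=0$ by (iii). Hence \eqref{eq:bad} cannot hold.
\end{proof}

\subsection{Large moduli}
\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $N$ is large. Let $g^m\le N<g^{m+1}$. Let $\alpha$ run over the non-zero elements of $\frac1a\Z/\Z$, and write $M_\alpha,Z_\alpha$ for the quantities attached to $\varphi(n)=e(\alpha n)$. The relative error is at most $\sum_\alpha|M_\alpha(N)|$. By \eqref{eq:transfer},
\begin{equation}\label{eq:large}
\sum_\alpha|M_\alpha(N)|\ll a\theta^{m/2}+\max_{m/2\le t\le m}\sum_\alpha|Z_\alpha(t)| .
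\end{equation}
In our range the first term is at most $\theta^{m/4}$, which is acceptable.

Choose finitely many pairs of distinct loops of equal length whose differences $\delta_\nu=(u_\nu)_g-(v_\nu)_g$ have greatest common divisor $\Delta$. Then $\|g^j\Delta\alpha\|^2\ll\sum_\nu|e(g^j\delta_\nu\alpha)-1|^2$. Taking the geometric mean of the bounds that Proposition~\ref{prop:decay} gives for these pairs, we find $c_1>0$ with
\[|Z_\alpha(t)|\ll\exp\Big(-c_1\sum_{0\le j\le t,\ j\equiv t\ (\mathrm{mod}\ d)}\|g^j\Delta\alpha\|^2\Big).\]
Put $g_1=g^d$, let $k$ be least with $g_1^k>a$, and let $K:=\lfloor m/(2dk)\rfloor$. Set $\psi(\alpha):=\exp(-c_1\sum_{j<k}\|g_1^j\alpha\|^2)$. Multiplication by $g$ or by $\Delta$ permutes the $\alpha$'s. Hence, for $t\ge m/2$, H\"older's inequality gives
\[\sum_\alpha|Z_\alpha(t)|\ll\sum_\alpha\prod_{r<K}\psi(g_1^{rk}\alpha)\le\sum_\alpha\psi(\alpha)^K.\]

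Let $x_j\in[-\frac12,\frac12)$ be congruent to $g_1^j\alpha$ modulo $1$, and put $b_j:=g_1x_j-x_{j+1}\in\Z$. Then $|b_j|\le g_1$, and $b_j\ne0$ implies $|x_j|\ge1/(2g_1)$. Moreover,
\[x_0=\sum_{j<k}b_jg_1^{-j-1}+g_1^{-k}x_k.\]
Since $g_1^k>a$, the vector $(b_0,\dots,b_{k-1})$ determines $\alpha$ and is non-zero. With $c_2:=c_1/(4g_1^2)$, it follows that
\[\sum_\alpha\psi(\alpha)^K\le\big(1+2g_1e^{-c_2K}\big)^k-1 .\]
We have $k\ll\log N$ and $K\gg\log N/\log a\ge c^{-1}\log\log N$. If $c$ is small enough, then $k\le e^{c_2K/2}$, and the last expression is $O(e^{-c_2K/2})$. Together with \eqref{eq:large}, this proves the theorem.
\end{proof}

\begin{remark}\label{rem:range}
The familiar moduli $g^k-1$ show that the range is sharp. Take $g=3$ and $\cD=\{0,1\}$, so that $\Delta=1$. Let $a=3^k-1$ with $k\ge2$, and $N=3^{kK}$. For each of the $k$ frequencies $\alpha=3^i/a$,
\[|M_\alpha(N)|=\prod_{j<k}\cos(\pi3^j/a)^K\ge c_0^K\]
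with an absolute constant $c_0\in(0,1)$. By Parseval's identity, the mean square of the relative errors modulo $a$ is at least $kc_0^{2K}$. For $K=\lfloor\log k/(4\log(1/c_0))\rfloor$ this is at least $\sqrt k$, while $\log a\asymp\log N/\log\log N$ as $k\to\infty$.
\end{remark}

\subsection{Two sofic examples}
\begin{example}
Let $A$ be the set of integers with no two adjacent $1$'s in binary. The word $0$ is a marker of period $1$. The words $00$ and $10$ are loops, so $\Delta=1$. For $f(n)=(n\bmod a,\ S_2(n)\bmod a')$ we have $f_t(10)-f_t(00)=(2^t,1)$. If $a$ is odd, then $H_0$ contains $(1,1)$ and $(2,1)$, so $H_0=G$. Thus $f$ is uniformly distributed along $A$, with a power saving, for every odd $a$ and every $a'$.
\end{example}

\begin{example}
Let $g=5$. Consider the graph on the vertices $0,1$ with edges $0\to0$, $1\to1$, $0\to1$ and $1\to0$, labelled $2,4,1,3$ respectively. Its shift is mixing, sofic and regular. Take $f(n)=n\bmod2$ and $s=2$. The parity of $(w)_5$ is the sum of the two endpoints of the path labelled $w$. So the Markov condition fails and $H_0=\{0\}$, and we may take $t_1=0$ and $\kappa_0=0$. Now $\eta_0(b)$ is the probability that the simple random walk started at the vertex $b$ eventually uses the edge labelled $2$. This equals $1$ for both values of $b$, so $f$ is uniformly distributed. Hence the measures $\eta_i$ are needed in Theorem~\ref{thmA} even for moduli coprime to $g$.
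\end{example}

\subsection{The role of the marker}\label{sec:sharp}
In an odd base, call a word even or odd according to the parity of $(w)_g$, which is that of its digit sum. Consider the following property of $\Sigma$.
\begin{itemize}
\item[$(*)$] Every word of $\cL$ is a common factor of two words $u,v$, of equal length and opposite parity, such that $\{u,v\}^*\subseteq\cL$.
\end{itemize}
Suppose that $\Sigma$ satisfies $(*)$ and has a marker $s$. Take $u,v$ as above with $u=u'su''$. Then $u''uu's$ and $u''vu's$ are loops of equal length and opposite parity. By Theorem~\ref{thmA}, $A_\Sigma$ is uniformly distributed modulo $2$.

\begin{proposition}\label{prop:sharp}
In base $7$, there are subshifts $Y$ and $\Sigma$ satisfying $(*)$ such that neither $A_Y$ nor $A_\Sigma$ is uniformly distributed modulo $2$. The first is mixing and has a synchronizing word. The second is entropy minimal.
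\end{proposition}

\begin{proof}[Construction of $Y$]
Powers of digits denote repetition. Let $\cD=\{2,4,6\}$ and
\[\cR:=\{u2^m1:\ u\in\cD^*,\ m\ge|u|\}.\]
The set $\cR^*\cD^*$ is closed under taking factors, and each of its words extends to the right. So it is the language of a subshift $Y$. The word $1$ is synchronizing, and its loops form the set $\cR^*$. For every $w\in\cL(Y)$, the word $\widehat w:=w2^{|w|}1$ lies in $\cR^*$. Hence $\widehat w1^mw'\in\cL(Y)$ for all $m\ge0$ and $w'\in\cL(Y)$, and $Y$ is mixing. The words $\widehat w11$ and $\widehat w21$ verify $(*)$.

Each word of $\cR$ has a unique expression $u2^m1$ in which $u$ does not end with $2$. Therefore
\[\cR(z)=\frac z{1-z}\Big(1+\sum_{n\ge1}2\cdot3^{n-1}z^{2n}\Big)=\frac{z(1+z)}{1-3z^2},\qquad\cR(1/3)=\frac23 .\]
The generating function of $\cL(Y)$ is $(1-\cR(z))^{-1}(1-3z)^{-1}$. It follows that $|\cL_n(Y)|\sim3\cdot3^n$ and
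\begin{equation}\label{eq:Y}
h_1<h(Y)=\log3,
\end{equation}
where $h_1$ is the growth rate of the loops at $1$. Every word of $\cR$ is odd. So, counting odd words with the sign $-1$, the generating function becomes $(1+\cR(z))^{-1}(1-3z)^{-1}$, whose coefficients are asymptotic to $\frac35\cdot3^n$. The digit $0$ is not used, so distinct words represent distinct integers. Thus the mean of $(-1)^n$ over $A_Y\cap[0,7^m)$ tends to $1/5$.
\end{proof}

\begin{proof}[Construction of $\Sigma$]
For a finite set $\cG$ of non-empty words, let $X(\cG)$ be the subshift whose language consists of the factors of words of $\cG^*$. It is transitive and sofic. Suppose that $\{2,4\}\subseteq\cG$, and put $\Lambda=e^{h(X(\cG))}\geq 2$. Then
\begin{equation}\label{eq:G}
|\cG^*_n|\asymp|\cL_n(X(\cG))|\asymp\Lambda^n .
\end{equation}
The upper bounds come from Section~\ref{sec:construction}. For the lower bounds, let $M$ be the largest length in $\cG$. Padding with $2$'s shows that every word of $\cL_{n-2M}(X(\cG))$ is a factor of a word of $\cG^*_n$, and each of the latter has at most $2M+1$ factors of that length.

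Call a pair $(\cK,\cG)$ of finite sets of non-empty words on $\{1,2,4\}$ \emph{good} if $\{2,4\}\subseteq\cK\subseteq\cG$, $X(\cK)\ne X(\cG)$, and $\cG$ contains an odd word.

\begin{claim}
Let $(\cK,\cG)$ be good, let $m\in\N$ and $\varepsilon>0$, and write $X=X(\cG)$. There are a good pair $(\cK',\cG')$ and an integer $n>m$ such that, with $X'=X(\cG')$:
\begin{enumerate}[\rm(a)]
\item $\cK\subseteq\cK'$, $X'\subseteq X$ and $h(X')>h(X)-\varepsilon$;
\item $\cK'$ contains two words of equal length and opposite parity, each having all the words of $\cL_m(X)$ as factors;
\item at least three quarters of the words of $\cL(X')$ of length at most $n$ have the same parity.
\end{enumerate}
\end{claim}

To prove the claim, choose $y\in\cG^*$ outside $\cL(X(\cK))$, and put $j=2|y|$. For large $k$ let
\[\widetilde\cG:=\cK\cup\{2^jc:\ c\in\cG^*_k\},\qquad\widetilde X:=X(\widetilde\cG).\]
Every sufficiently long word of $\widetilde X$ has a factor of length $j$ in $\cL(X(\cK))$, whereas the point $yyy\cdots\in X$ has none. So $\widetilde X\subsetneq X$, and $h(\widetilde X)<h(X)$. By \eqref{eq:G}, for large $k$,
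\[h(\widetilde X)\ge\frac{\log|\cG^*_k|}{j+k}>h(X)-\varepsilon.\]
For large $k$ the set $\widetilde\cG$ also contains two words as in (b). Indeed, take a word of $\cG^*$ having all of $\cL_m(X)$ as factors, append an odd word of $\cG$ or nothing, and pad with $2$'s. Let $\cK'$ be $\cK$ together with these two words.

Now let $T\geq 1$ and $n>2T$. Let $\mathcal F$ be the larger of the two parity classes of $\cG^*_{n-2T}$, and put
\[\cG':=\widetilde\cG\cup\{2^n\,u\,c\,u'\,2^n:\ u,u'\in\{2,4\}^T,\ c\in\mathcal F\}\subseteq\cG^*.\]
The words $ucu'$ give $\gg4^T\Lambda^{n-2T}$ words of length $n$ in $X'$, all with the parity of $\mathcal F$. Here and below the implied constants depend only on $\cG$.

Consider a word of length at most $n$ and of the other parity, occurring in a concatenation of words of $\cG'$. If it meets no central block $c$, it lies in $\cL(\widetilde X)$, and there are $o(\Lambda^n)$ such words. Otherwise it lies within one of the new generators, and by parity it does not contain all of $c$. It then consists of a word of $\cL_r(X)$ with $r\le n-2T$, either preceded by a suffix of $2^nu$ or followed by a prefix of $u'2^n$. The number of such words is
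\[\ll\sum_{r\le n-2T}\Lambda^r(n-r+1)2^T\ll T2^T\Lambda^{n-2T}.\]
Taking $T$ large and then $n$ large gives (c). It also gives $|\cL_n(X')|>|\cL_n(\widetilde X)|$, so $X(\cK')\subseteq\widetilde X\subsetneq X'$ and the new pair is good. This proves the claim.

Start with the pair $(\{2,4\},\{1,2,4\})$ and $n_0=1$, and apply the claim repeatedly with $m=n_j$. We obtain subshifts $X_0\supseteq X_1\supseteq\cdots$ and integers $n_0<n_1<\cdots$. Since $X_j$ is entropy minimal, there is $\delta_j>0$ such that every subshift of $X_j$ omitting a word of $\cL_{n_j}(X_j)$ has entropy at most $h(X_j)-\delta_j$. We choose the successive values of $\varepsilon$ so small that $h(X_l)>h(X_j)-\delta_j/2$ for all $l>j$.

Let $\Sigma:=\bigcap_jX_j$. By (a), $\Sigma$ contains $X(\cK)$ for each of the sets $\cK$ constructed. By (b), it satisfies $(*)$ and has the same words of length at most $n_j$ as $X_j$. By (c), $A_\Sigma$ is not uniformly distributed modulo $2$. Finally,
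\[h(\Sigma)=\lim_l\frac{\log|\cL_{n_l}(X_l)|}{n_l}\ge\lim_lh(X_l)\ge h(X_j)-\frac{\delta_j}2\qquad\text{for every }j .\]
A proper subshift of $\Sigma$ omits a word of $\cL_{n_j}(X_j)$ for some $j$, so its entropy is at most $h(X_j)-\delta_j<h(\Sigma)$. Hence $\Sigma$ is entropy minimal.
\end{proof}

\section{Transversality with arithmetic progressions}

\subsection{Positive answer for entropy minimal subshifts}
The following bound holds for every subshift.

\begin{theorem}\label{thm:lower}
Let $f:\N_0\to G$ be $g$-additive, with $f_{t+p}=f_t$ for $t\ge\ell$. Let $w\in\cL(\Sigma)$ have length at least $\ell$, and let $\mu$ be an ergodic measure on $\Sigma$ with $\mu[w]>0$. Then the set $\{n\in A_\Sigma:f(n)=f_0(w)\}$ has lower mass dimension at least $h(\mu)/\log g$.
\end{theorem}
\begin{proof}
We may assume that $h(\mu)>0$. Define $T:\Sigma\times G\to\Sigma\times G$ by
\[T(x,\gamma):=\big(\sigma^px,\ \gamma+f_\ell(x_\ell\cdots x_{\ell+p-1})\big).\]
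This map preserves the product of $\mu$ with the uniform measure on $G$. The set $E:=[w]\times\{0\}$ has positive measure. By Birkhoff's theorem, the frequency of visits to $E$ exists almost everywhere and equals the conditional expectation of $\mathbf 1_E$ on the invariant sets. This is positive almost everywhere on $E$. Since $G$ is finite, it follows that for $\mu$-almost every $x\in[w]$ the set
\[K(x):=\{k\ge1:\ T^k(x,0)\in E\}\]
has a positive natural density.

Let $k\in K(x)$. Then $w$ occurs in $x$ at the positions $0$ and $kp$, and periodicity gives $f_\ell(x_\ell\cdots x_{\ell+kp-1})=0$. Therefore
\[f_0(x_0\cdots x_{kp+|w|-1})=f_0(w_0\cdots w_{\ell-1})+0+f_{\ell+kp}(w_\ell\cdots w_{|w|-1})=f_0(w).\]

Fix $0<\varepsilon<\min\{1,h(\mu)\}$. Because $K(x)$ has a positive density, for all large $n$ some $k\in K(x)$ satisfies $(1-\varepsilon)n\le kp+|w|\le n$. We combine this with the Shannon--McMillan--Breiman theorem. There are $n_0$ and a set $E_0\subseteq[w]$ of positive measure such that, for every $n\ge n_0$, each $x\in E_0$ has a prefix $y$ with
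\[|y|\le n,\qquad f_0(y)=f_0(w),\qquad\mu[y]\le e^{-(1-\varepsilon)(h(\mu)-\varepsilon)n}.\]
The cylinders of these prefixes cover $E_0$, so there are at least $\mu(E_0)e^{(1-\varepsilon)(h(\mu)-\varepsilon)n}$ of them. An integer is represented by at most $n+1$ words of length at most $n$. Hence
\[|\{n'\in A_\Sigma\cap[0,g^n):\ f(n')=f_0(w)\}|\ge\frac{\mu(E_0)}{n+1}\,e^{(1-\varepsilon)(h(\mu)-\varepsilon)n}\qquad(n\ge n_0).\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
If the set is infinite, it contains $(w)_g$ for some $w\in\cL$ with $|w|\ge\ell$. Let $\mu$ be an ergodic measure of maximal entropy. By entropy minimality, $\mu[w]>0$. Theorem~\ref{thm:lower} bounds the lower dimension from below, and \eqref{eq:dim} gives the matching upper bound. For the last assertion take $f(n)=n\bmod a$, and note that an infinite progression differs from a residue class in $\N_0$ by a finite set.
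\end{proof}

\subsection{Counterexample to the converse}
\begin{proof}[Proof of Theorem~\ref{thmE}\,(1)]
Let $Y$ be the mixing subshift of Section~\ref{sec:sharp}, now read in any base $g\ge7$. Write a given modulus as $a=a_1a_2$, where $a_1\mid g^\ell$ for some $\ell$ and $\gcd(a_2,g)=1$. Suppose that $A_Y$ contains infinitely many integers congruent to $b$ modulo $a$. Choose $w\in\cL(Y)$ with $|w|\ge\ell$ and $(w)_g\equiv b\pmod a$.

Let $g^p\equiv1\pmod{a_2}$ and $k=pa_2$. Changing a digit $1$ to $2$ at a position divisible by $p$ adds $1$ modulo $a_2$. So the words $z\in\{1,2\}^k$ represent every class modulo $a_2$. For each $u\in\cD^n$ we can therefore choose $z$ such that $(\widehat wz1u)_g\equiv b\pmod{a_2}$. The same congruence holds modulo $a_1$, because the word begins with $w$. Also $\widehat wz1u\in\cR^*\cD^*=\cL(Y)$. This gives $3^n$ elements of $A_Y$ in the class $b$ that are smaller than $g^{n+O(1)}$. By \eqref{eq:Y} and \eqref{eq:dim}, $A_Y$ has the dichotomy property.

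Suppose that $A_\Sigma=A_Y$. Since $Y$ does not use the digit $0$, every word of $Y$ is a word of $\Sigma$. Thus $\Sigma\supseteq Y\supsetneq\cD^{\N_0}$. By \eqref{eq:dim}, $h(\Sigma)=\log3=h(\cD^{\N_0})$. So $\Sigma$ is not entropy minimal.
\end{proof}

\subsection{Dependence on the coding}
\begin{proof}[Proof of Theorem~\ref{thmE}\,(2) and (3)]
Let $\Gamma$ be the set of loops at $s$. It is closed under concatenation, and by transitivity every word of $\cL$ is a factor of a loop.

Suppose that $h_s=h(\Sigma)$. Given $w\in\cL$, choose a loop $z$ having $w$ as a factor. The transitive sofic shift $X(\{zu:u\in\Gamma_n\})\subseteq\Sigma$ contains $w$ and has entropy at least $(n+|z|)^{-1}\log|\Gamma_n|$. Its measure of maximal entropy gives positive mass to $[w]$. So every non-empty open subset of $\Sigma$ has positive mass for ergodic measures of entropy arbitrarily close to $h(\Sigma)$. This property is invariant under conjugacy, and by Theorem~\ref{thm:lower} it implies the dichotomy property.

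Suppose now that $h_s<h(\Sigma)$. There are two distinct loops $u,v$ of equal length. Otherwise all loops would commute, hence be powers of a single word, and $h(\Sigma)$ would vanish. In particular, $h_s>0$. Put $k=|su|$. Define $\psi:\cL_k\to\{-1,0,1\}$ by $\psi(su)=-1$, $\psi(sv)=1$, and $\psi=0$ elsewhere. In any large base $g'\equiv1\pmod5$, choose an injection $\iota:\cL_{k+1}\to\{1,\dots,g'-1\}$ such that
\[\iota(w_0\cdots w_k)\equiv\psi(w_1\cdots w_k)-\psi(w_0\cdots w_{k-1})\pmod5.\]
The map $x\mapsto(\iota(x_j\cdots x_{j+k}))_{j\ge0}$ is a conjugacy from $\Sigma$ onto a subshift $\Sigma'$.

The elements of $A_{\Sigma'}$ with $n\ge1$ digits correspond bijectively to the words $w\in\cL_{n+k}$. By telescoping, the integer attached to $w$ is congruent modulo $5$ to $\psi$ of the last $k$ letters of $w$ minus $\psi$ of the first $k$ letters. It is therefore congruent to $2$ exactly when $w$ begins with $su$ and ends with $sv$. The set of such words contains $su\Gamma v$ and is contained in $s\Gamma$. Hence $A_{\Sigma'}\cap(5\N_0+2)$ has upper mass dimension $h_s/\log g'$. This lies strictly between $0$ and $\dimM(A_{\Sigma'})$, which proves (2).

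For (3), apply this construction to $Y$, as \eqref{eq:Y} allows. In the base $g'$, the set $A_Y$ has the dichotomy property by the proof of (1), while the set attached to the conjugate subshift does not.
\end{proof}

\end{document}
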